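# A short proof of Schrijver's rank-growth characterization of spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrijver proved that a graph invariant $f$ with $f(\emptyset)=1$ is the partition function of a complex spin model if and only if the ranks of its connection matrices are exponentially bounded. We give a self-contained proof of about a page. It uses one inclusion–exclusion sum and the fact that commuting matrices have a common eigenvector. The proof works over every algebraically closed field. It also shows that, for multiplicative $f$, it suffices that a single connection matrix has rank below the corresponding Bell number. Over $\mathbb C$ this threshold is sharp.

## 1. The theorem

Graphs are finite and undirected, and may have loops and multiple edges. When vertices are identified, all edges are kept. Write $[k]=\{1,\dots,k\}$ and put $0^0=1$.

Let $\mathbb K$ be an algebraically closed field. A *graph invariant* is a $\mathbb K$-valued function on isomorphism classes of graphs. A *spin model* with $n\ge 0$ states is a symmetric matrix $A\in\mathbb K^{n\times n}$. Its *partition function* is
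$$
p_A(G)=\sum_{\kappa:V(G)\to[n]}\ \prod_{uv\in E(G)}A_{\kappa(u),\kappa(v)} .
$$

A *$k$-marked graph* is a graph $G$ with a map $\mu:[k]\to V(G)$. We say that the vertex $\mu(i)$ is *marked $i$*. A vertex may carry several marks. Let $\mathcal G_k$ be the set of $k$-marked graphs up to isomorphism. For $H,F\in\mathcal G_k$, the graph $HF$ is obtained from the disjoint union of $H$ and $F$ by identifying equally marked vertices. A graph invariant applied to a marked graph ignores the marks.

The *$k$-th connection matrix* of an invariant $f$ is
$$
C_{f,k}=\big(f(HF)\big)_{H,F\in\mathcal G_k}.
$$
Let $R_k$ be its row space, that is, the span of the functions $F\mapsto f(HF)$ on $\mathcal G_k$. Put $r_k=\dim R_k=\operatorname{rank}C_{f,k}$.

**Theorem 1.** *Let $f$ be a graph invariant and let $c\ge0$ be real. Then $f=p_A$ for a spin model $A$ with at most $c$ states if and only if $f(\emptyset)=1$ and $r_k\le c^k$ for all $k\ge0$.*

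Taking $\mathbb K=\mathbb C$ and letting $c$ vary gives Schrijver's theorem [7, Theorem 1].

### Previous work

The only proof of Schrijver's theorem known to me is the one in [7]. Its sufficiency part has five stages:

1. Determine for which $x$ the matrix $(x^{|P\vee Q|})$, indexed by set partitions $P,Q$, is singular.
2. Prove that the algebra of marked graphs modulo the kernel of $C_{f,k}$ is semisimple.
3. Prove that $f$ takes positive integer values on the nonzero idempotents of this algebra.
4. Apply this to a Möbius idempotent, to show that a Möbius transform of $f$ vanishes on large graphs.
5. Invoke the characterization in the earlier paper [6], whose proof uses the Nullstellensatz and invariant theory.

Schrijver remarks that one may alternatively apply the techniques of Freedman, Lovász and Schrijver [3]. They characterized real models with positive vertex weights by rank growth and reflection positivity, through an analysis of idempotents in graph algebras. Schrijver also notes that the rank condition can be weakened to $r_0=1$ and $\log r_k=o(k\log k)$.

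Later rank characterizations treat different settings. Cai and Govorov [2] characterize models with vertex weights over arbitrary fields, using the symmetric rank of connection tensors. Schrijver [8] and Whistler [9] characterize edge-colouring models and mixed partition functions, respectively, using edge-connection matrices.

### What is new

The main contribution is the proof in Section 2, which quotes nothing beyond elementary linear algebra.

* Stages 1–4 are replaced by exhibiting one diagonal matrix (Step 1).
* Stage 5 is replaced by a direct construction of the model (Steps 2 and 3). The entry $A_{ij}$ is an eigenvalue of the operation "add an edge between marks $i$ and $j$".

The proof needs no graph algebras, semisimplicity, integrality, partition lattice, Nullstellensatz or invariant theory. It also gives two strengthenings of [7]: Theorem 1 holds in every characteristic, and the condition $\log r_k=o(k\log k)$ can be replaced by a sharp condition on a single rank (Theorem 2 in Section 3).

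Several ideas are borrowed. The easy proofs of necessity and multiplicativity are those of [7]. The function $g_k$ below is Schrijver's Möbius transform [6, 7] written in inclusion–exclusion form. Passing between homomorphisms and injective homomorphisms in this way goes back to Lovász [5]. Working at the last $k$ with $g_k\neq0$ is analogous to choosing an idempotent of maximum degree in [3], and to passing to the top of the splitting tower of a separable algebra [1]. The term "spin model" follows de la Harpe and Jones [4].

## 2. Proof of Theorem 1

### Necessity

Let $f=p_A$, where $A$ has $n\le c$ states. Clearly $f(\emptyset)=1$. For $F\in\mathcal G_k$ and $\lambda:[k]\to[n]$, let $p_\lambda(F)$ be the part of the sum $p_A(F)$ in which, for each $i$, the vertex marked $i$ gets state $\lambda(i)$. Then $f(HF)=\sum_\lambda p_\lambda(H)p_\lambda(F)$, so $r_k\le n^k\le c^k$.

### Sufficiency

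Assume that $f(\emptyset)=1$ and $r_k\le c^k$ for all $k$. Since $r_0\le1$, the minor of $C_{f,0}$ with rows $\emptyset,G$ and columns $\emptyset,G'$ vanishes. Hence
$$
f(G\sqcup G')=f(G)f(G'). \tag{1}
$$

For $F\in\mathcal G_k$ and a set $S\subseteq\binom{[k]}2$ of pairs of marks, let $F/S\in\mathcal G_k$ be obtained by identifying the vertices marked $i$ and $j$, for each $\{i,j\}\in S$. Define
$$
g_k(F)=\sum_{S\subseteq\binom{[k]}2}(-1)^{|S|}f(F/S).
$$
(To see the purpose of this definition, note that if $f=p_A$, then $g_k(F)$ is the part of the sum $p_A(F)$ in which the $k$ marks get distinct states. So the last nonzero $g_k$ should reveal the number of states.)

Let $O_k$ be the edgeless graph on $[k]$ with vertex $i$ marked $i$. Then $f(F/S)=f\big((O_k/S)F\big)$, so $g_k\in R_k$. Moreover,
$$
g_k(F)=0\quad\text{if two distinct marks } i,j \text{ lie on the same vertex of }F. \tag{2}
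$$
Indeed, adding $\{i,j\}$ to $S$ or removing it from $S$ changes the sign but not $F/S$, so the terms cancel in pairs.

**Step 1. If $g_m\ne0$, then $m\le c$.**

Fix $F\in\mathcal G_m$ with $g_m(F)\neq0$, and let $t\ge1$. For $H\in\mathcal G_m$ and $\lambda:[t]\to[m]$, let $H^\lambda\in\mathcal G_{m+t}$ be obtained by putting a new mark $m+j$ on the vertex marked $\lambda(j)$, for each $j\in[t]$. Define $h_\lambda\in R_{m+t}$ by
$$
h_\lambda(X)=\sum_{S\subseteq\binom{[m]}2}(-1)^{|S|}f\big((O_m/S)^\lambda X\big).
$$

Let $\nu:[t]\to[m]$, and let $F'\in\mathcal G_m$ be obtained from $F$ by identifying the vertices marked $\lambda(j)$ and $\nu(j)$, for each $j\in[t]$. As graphs, $(O_m/S)^\lambda F^\nu=F'/S$. Therefore, by (2),
$$
h_\lambda(F^\nu)=g_m(F')=
\begin{cases}
g_m(F)\neq0&\text{if }\lambda=\nu,\\
0&\text{if }\lambda\ne\nu.
\end{cases}
$$
So the $m^t$ functions $h_\lambda$ are linearly independent, and $m^t\le r_{m+t}\le c^{m+t}$. Taking $t$-th roots and letting $t\to\infty$ gives $m\le c$.

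Since $g_0=f\neq0$, Step 1 lets us fix an integer $n$ with $0\le n\le c$ and
$$
g_n\ne0,\qquad g_{n+1}=0. \tag{3}
$$

For $F\in\mathcal G_n$, a vertex $v$ of $F$, and $I\subseteq[n]$, let $F_{v\to I}\in\mathcal G_n$ be obtained by identifying $v$ with every vertex that has a mark in $I$. Write $F_{v\to i}$ for $F_{v\to\{i\}}$.

**Step 2. The function $w=g_n$ satisfies**
$$
w(F)=\sum_{i=1}^n w(F_{v\to i})\qquad\text{for all }F\in\mathcal G_n\text{ and }v\in V(F). \tag{4}
$$

Put the mark $n+1$ on $v$, and call the result $F^+$. A subset of $\binom{[n+1]}2$ consists of a subset of $\binom{[n]}2$ together with the pairs $\{i,n+1\}$ for $i$ in some $I\subseteq[n]$. Grouping the terms of $g_{n+1}(F^+)$ by $I$ gives
$$
0=g_{n+1}(F^+)=\sum_{I\subseteq[n]}(-1)^{|I|}g_n(F_{v\to I}).
$$
By (2), the terms with $|I|\ge2$ vanish. What remains is (4).

**Step 3. Construction of the model.**

Let $W$ be the space of all $w\in R_n$ that satisfy (4). It is finite-dimensional because $r_n<\infty$, and it is nonzero because it contains $g_n$.

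For $i,j\in[n]$, let $F+ij$ be $F$ with one new edge, possibly a loop, between the vertices marked $i$ and $j$. Define
$$
(T_{ij}w)(F)=w(F+ij).
$$
The operator $T_{ij}$ preserves $R_n$, because $H(F+ij)=(H+ij)F$. It preserves condition (4), because $(F+ij)_{v\to l}=F_{v\to l}+ij$. So the operators $T_{ij}=T_{ji}$ act on $W$. They commute, since edges can be added in any order.

As $\mathbb K$ is algebraically closed, these operators have a common eigenvector $w\in W$, $w\neq0$. Its eigenvalues form a symmetric matrix $A\in\mathbb K^{n\times n}$ with
$$
w(F+ij)=A_{ij}\,w(F)\qquad\text{for all }F\in\mathcal G_n\text{ and }i,j\in[n]. \tag{5}
$$

Fix $F$ with $w(F)\ne0$, and let $G$ be any unmarked graph. For $\kappa:V(G)\to[n]$, let $F+\kappa G$ be $F$ with one new edge between the vertices marked $\kappa(u)$ and $\kappa(v)$ for each edge $uv$ of $G$. This is exactly what $F\sqcup G$ becomes when each vertex $v$ of $G$ is identified with the vertex marked $\kappa(v)$. Now
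$$
f(G)\,w(F)=w(F\sqcup G)=\sum_{\kappa:V(G)\to[n]}w(F+\kappa G)=p_A(G)\,w(F).
$$
The first equality holds for each row of $C_{f,n}$ by (1), and hence for $w$. The second is (4), applied to the vertices of $G$ one at a time. The third is (5), applied to the new edges one at a time.

Dividing by $w(F)$ gives $f(G)=p_A(G)$. ∎

The argument includes the case $n=0$. There the sum in (4) is empty, there are no operators $T_{ij}$, and any nonzero $w\in W$ serves.

## 3. One connection matrix suffices

This section is not needed for Theorem 1. Call $f$ *multiplicative* if $f(\emptyset)=1$ and (1) holds. Let $B_k$ be the Bell number, the number of partitions of $[k]$. Since $\log B_k\sim k\log k$, the following theorem contains the $o(k\log k)$ version in [7].

**Theorem 2.** *Let $f$ be a multiplicative graph invariant. If $r_k<B_k$ for some $k$, then $f=p_A$ for a spin model $A$ with fewer than $k$ states.*

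**Proof.** We have $k\ge1$, since $r_0=1=B_0$. We first show that one of $g_1,\dots,g_k$ is zero. Suppose not, and for each $m\in[k]$ choose $F_m\in\mathcal G_m$ with $g_m(F_m)\ne0$.

For each partition $P$ of $[k]$, number its classes $P_1,\dots,P_m$, where $m=|P|$. For $H\in\mathcal G_m$, let $H^P\in\mathcal G_k$ be obtained by replacing each mark $a$ by all the marks in $P_a$. Define $h_P\in R_k$ by
$$
h_P(X)=\sum_{S\subseteq\binom{[m]}2}(-1)^{|S|}f\big((O_m/S)^P X\big).
$$
Then $h_P(X)=g_m(X_P)$, where $X_P\in\mathcal G_m$ is obtained from $X$ by identifying, for each $a\in[m]$, all vertices with marks in $P_a$, and replacing these marks by the single mark $a$.

Now take $X=(F_{|Q|})^Q$ for a partition $Q$ of $[k]$.

* If $Q=P$, then $X_P=F_m$, so $h_P(X)\ne0$.
* If $Q$ does not refine $P$, then some class of $Q$ meets two classes of $P$. So two distinct marks of $X_P$ lie on the same vertex, and $h_P(X)=0$ by (2).

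Order the partitions by a linear extension of refinement. The matrix $\big(h_P((F_{|Q|})^Q)\big)_{P,Q}$ is then triangular with nonzero diagonal. Hence $r_k\ge B_k$, a contradiction.

Since $g_0\neq0$, it follows that (3) holds for some $n<k$. Also $r_n<\infty$. This is clear for $n=0$. For $n\geq1$, putting the marks $n+1,\dots,k$ on the vertex marked $1$ exhibits $C_{f,n}$ as a submatrix of $C_{f,k}$.

Steps 2 and 3 use only (1), (2), (3) and $r_n<\infty$. They therefore give $f=p_A$ with $n$ states. ∎

**Sharpness.** Over $\mathbb C$, consider the multiplicative invariant $f(G)=(-1)^{|V(G)|}$. It is not a partition function: its value on a single isolated vertex is $-1$, whereas $p_A$ takes the value $n$ there. So $r_k\ge B_k$ for all $k$, by Theorem 2.

On the other hand, deleting all edges and all unmarked vertices of $H\in\mathcal G_k$ changes its row in $C_{f,k}$ at most by a sign. Only $B_k$ marked graphs can result from this deletion. Hence $r_k=B_k$ for all $k$. So the strict inequality in Theorem 2 cannot be weakened to $r_k\le B_k$, even if the latter is assumed for every $k$.
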